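\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
{\Large\bf HOW DEEP IS A SPARSE RANDOM GRAPH}\\[2mm] December 2026
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Summary of Results}
Shelah and Spencer [5] proved that for irrational $\alpha\in(0,1)$ every first order sentence about $G(n,n^{-\alpha})$ has limiting probability $0$ or $1$. To an observer with one fixed sentence, all large samples look alike. Yet each finite graph $G$ is described, up to isomorphism, by a sentence written especially for it. The least quantifier depth of such a sentence is the {\em logical depth} $D(G)$.

Kim, Pikhurko, Spencer and Verbitsky [3] showed that $D(G(n,p))$ has order $\log n$ for constant $p$ and falls to order $\log^*n$ for $p=n^{-1/4}$. They left the general picture open; see also the survey [4]. Hershko and Zhukovskii [1] studied the least depth $K$ of a sentence separating two independent samples of $G(n,n^{-\alpha})$. Almost surely $K\le D$. They proved that $K=\Omega(\log\log\log n)$ for non-Liouville $\alpha$, and that $K=O(\log n/\log\log n)$ in probability for every $\alpha$. These are the best bounds we know of for a typical exponent, and they are two exponentials apart.

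How deep must the observer go? We show that the lower bound is the truth, and that at this depth he can already describe the whole graph. Throughout, $\alpha\in(0,1)$ is fixed, $p=n^{-\alpha}$, $G=G(n,p)$ and $D=D(G)$.

\medskip\noindent{\bf Theorem 1.} If $\alpha$ is irrational and not a Liouville number then almost surely both $D$ and $K$ are $\Theta(\log\log\log n)$.

\medskip\noindent{\bf Theorem 2.} If $\alpha$ is rational then almost surely $D=\Theta(\log^*n)$.

\medskip\noindent{\bf Theorem 3.} For every $\alpha$ and every $\epsilon>0$, almost surely $D\le\epsilon\log\log n$.

\medskip\noindent{\bf Theorem 4.} Let $h(n)\to\infty$. There are an $\alpha$ and an infinite sequence of $n$ along which almost surely $D\ge K\ge(\log\log n)/h(n)$.

\medskip\noindent Examples. The depth has order $\log^*n$ at $\alpha=1/2$ and order $\log\log\log n$ at $\alpha=1/\sqrt2$. Theorem 1 covers almost every $\alpha$, including all algebraic irrationals. Theorem 4 says that Theorem 3 cannot be improved. We do not determine the constants in Theorems 1 and 2.

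The plan resembles that of Shelah and Spencer's paper on the double jump [6]. They give a weak observer the use of arithmetic by finding in the random graph a set of logarithmic size, wired up by paths. On it they build a ladder of ever faster functions, each rung defined from the one below at a fixed logical expense. The gadget is present because its expected number of copies is large.

We too use small sets wired by paths. Ours serve as counters, and the arithmetic is done on the logarithms of the sizes of large sets. Say $\alpha<1/2$ and $Y$ is a definable set of size $e^{-c}p^{-2}$, with $c$ large. Two vertices have a common neighbor in $Y$ with probability about $e^{-c}$. If $S$ is a definable set of $a$ vertices, then the vertices so joined to every member of $S$ form a set of density about $e^{-ac}$. Two quantifiers have multiplied $c$ by $a$, however large $a$ is. A smaller $c$ allows a larger counter, and a larger counter lets us reach a still smaller $c$. After $O(\log\log\log n)$ rungs $c$ is bounded. We then have a relation of constant probability, and with it we name all the vertices.

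Several ideas are borrowed. Selecting a small set by means of one unusual vertex goes back to [5]; see also Spencer and Tardos [8]. The tower of names in \S2 is a version of the argument in [3]. In \S5 we use the look-ahead strategy of [5] (see [7]), which was made quantitative in [1]. The lower bound in Theorem 1 belongs to [1]. We include its proof because Theorem 4 needs the same argument.

\medskip\noindent{\em Description of Terms:} Formulas are built from equality and adjacency by Boolean connectives and quantifiers over vertices. Depth is the greatest number of nested quantifiers. Length is not restricted, so Boolean combinations are free. ``Almost surely'' means with probability tending to $1$. Logarithms are natural, and constants may depend on $\alpha$. An irrational $x$ is {\em non-Liouville} if for some $\mu$ we have $|qx-r|\ge q^{-\mu}$ for all integers $q\ge2$ and $r$. This property is preserved by inversion, by multiplication by a nonzero integer and by adding an integer.

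\section{The World of Definable Sets}
Put $L=\log n$ and $d=np$. Let $\ell$ be the largest integer with $\ell(1-\alpha)<1$, and set
\[ \beta=\ell(1-\alpha),\qquad \gamma=\beta-\alpha,\qquad \xi=\exp(-L^{1/3}). \]
Then $0\le\gamma<\beta<1$, and $\gamma>0$ when $\alpha$ is irrational. A sphere of radius $\ell$ in $G$ has about $n^\beta$ points.

\medskip\noindent{\em Moves.} We reveal $G$ a little at a time. At each moment we hold
\begin{itemize}
\item a list of vertices called {\em parameters};
\item a {\em reservoir} $R$ of vertices, no pair of which has been examined;
\item some {\em marked} subsets of $R$;
\item some {\em named} vertices.
\end{itemize}
All of these are determined by what has been revealed. Hence, given the past, $G[R]$ is a fresh random graph with edge probability $p$. The reservoir and each marked set are defined in $G$ by formulas in the parameters. A named vertex is the only vertex satisfying some such formula, its {\em name}.

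At the start $R$ is the whole vertex set. When $R$ shrinks, each marked set is replaced by its intersection with $R$. A marked set is {\em small} if it has at most $L^2$ elements. Unless we say otherwise, a new parameter is the first unused vertex of $R$ outside the small sets.

A {\em move} adds at most $C$ parameters and raises the greatest depth of our formulas by at most $C$, where $C$ depends only on $\alpha$. If every vertex is named after $t$ moves then $D=O(t)$. Indeed, consider the sentence saying that there exist parameters for which
\begin{itemize}
\item each name fits exactly one vertex, and each vertex fits exactly one name;
\item the bearers of any two names are adjacent exactly when they are in $G$.
\end{itemize}
It has depth $O(t)$, and all its models are isomorphic to $G$.

We shall make $O(\log L)$ moves. An event is {\em very likely} if, given the past, it fails with probability at most $\xi L^{O(1)}$. Almost surely all the very likely events below occur, and we assume that they do. Each move will take at most $n^{\beta+o(1)}$ vertices out of $R$, so always $|R|\ge n-n^{\beta+o(1)}$.

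\medskip\noindent{\em Prices.} A marked set $Y$ has {\em price} $c$, with {\em error} $\zeta$, if
\[ \bigl|\log|Y|-((1-\gamma)L-c)\bigr|\le\zeta . \]
Only prices in $[0,\alpha L)$ will be used, so priced sets have at least $n^{1-\beta}/2$ elements. A set with price in $[0,1]$ is {\em critical}.

We shall see that if all errors are at most $\zeta$ before a move, where $\xi\le\zeta=o(1/L)$, then they are at most $L\zeta$ after it. So errors never exceed $L^{O(\log L)}\xi=o(1/L)$, and outside \S6 we mostly suppress them.

\medskip\noindent{\em Spheres.} Let $S\subset R$ be a union of marked sets and parameters, with $1\le|S|\le L^2$. Measure distance in $G[R]$. Let $B$ be the set of vertices within distance $\ell$ of $S$. For $s\in S$ let $\Gamma(s)$ consist of the vertices at distance exactly $\ell$ from $s$ and more than $\ell$ from the rest of $S$. The sets $\Gamma(s)$ are disjoint. The set $B$ and the relation $x\in\Gamma(s)$ are definable with $O(1)$ further quantifiers.

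To {\em explore from $S$} is to examine all pairs in $R$ having an end within distance $\ell-1$ of $S$. This determines $B$ and all $\Gamma(s)$. It leaves unexamined every pair whose two ends are at distance at least $\ell$ from $S$. Afterwards we delete $B$ from $R$, sometimes sparing a few points of the $\Gamma(s)$.

The next four lemmas are proved in \S6.

\medskip\noindent{\bf Lemma 1.} When we explore from $S$, very likely the following hold.
\\(a) $|B|\le n^{\beta+o(1)}$, and $|\Gamma(s)|=(1+O(\xi))n^\beta$ for every $s\in S$.
\\(b) Each marked $Y$ has at most $\xi|Y|$ points in $B\setminus S$. In particular a small set has none.
\\(c) If $Y$ has price $c\in[0,\alpha L-\sqrt L]$ and error $\zeta\ge\xi$, then $p\,|\Gamma(s)\cap Y|=e^{-c+O(\zeta)}$ for every $s\in S$.

\medskip\noindent{\bf Lemma 2 (Counters).} Let $Y_1,\ldots,Y_J$ be disjoint marked sets with prices $c_j\in[0,\alpha L-\sqrt L]$. Let $a_j$ be positive integers with $\sum a_j\le L^{2/3}$ and $\sum a_jc_j\le\beta L/2$. Then very likely one move marks sets $S_1,\ldots,S_J$ with $|S_j|=a_j$, disjoint from each other and from the earlier small sets.

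\medskip\noindent{\bf Lemma 3 (Sums).} Suppose $\gamma>0$. Let $Y_0,\ldots,Y_J$ be disjoint marked sets with prices $c_j\in[\sqrt L,\alpha L-\sqrt L]$. Let $a_0\in\{0,1\}$, and let $a_1,\ldots,a_J$ be nonnegative integers with
\[ \sum_{j\ge1}a_j\le L^{2/3},\qquad \sum_{j\ge1}a_jc_j\le\gamma L/2 . \]
Then very likely two moves mark a new set, disjoint from all earlier priced sets, whose price is the number $c\in[0,\alpha L)$ with
\[ c\equiv\sum_{j\ge0}a_jc_j-\gamma L\pmod{\alpha L}. \]
The sum may be empty.

\medskip\noindent{\bf Lemma 4.} Almost surely $G$ has the following property. If, over some parameters, all but $n^{(1+\beta)/2}$ vertices have names of depth at most $k$, then all vertices have names of depth at most $k+O(1)$.

\medskip These lemmas reduce our upper bounds to the search for one set.

\medskip\noindent{\bf Proposition 5.} If a critical set is almost surely marked within $t=O(\log L)$ moves, then almost surely $D=O(t+\log^*n)$.

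\medskip\noindent{\em Proof.} Let $Y$ be critical. In any exploration write $X_s=\Gamma(s)\cap Y$. By Lemma 1(c), $1/3\le p|X_s|\le2$.

{\em One rung.} Let $A$ be a small marked set whose vertices are named. Explore from $A$. Let $Q$ be either a small marked set disjoint from $A$, or all of $R\setminus B$. In both cases $Q$ misses $B$. Suppose $|Q|\le1.1^{|A|}$. Examine the pairs between $Q$ and the sets $X_a$, $a\in A$, and then delete $B$.

The {\em trace} of $y\in Q$ is the set of $a\in A$ such that $y$ has a neighbor in $X_a$. The events ``$a$ is in the trace of $y$'' are independent, with probabilities between $0.28$ and $0.87$. Two given vertices therefore agree at $a$ with probability at most $0.8$. So all traces are distinct, except with probability at most
\[ |Q|^2\,0.8^{|A|}\le0.97^{|A|}. \]
Since the points of $A$ are named, ``$y$ is in $Q$ and has such and such a trace'' is a formula with $O(1)$ further depth. Thus one move names all of $Q$.

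{\em The tower.} Take $a_1=\log^*n$ new parameters as a marked and named set $A_1$. Put $a_{i+1}=\lfloor\min(1.1^{a_i},L^{2/3})\rfloor$. Use Lemma 2, with the single set $Y$, to mark a set $A_{i+1}$ of size $a_{i+1}$, and name it from $A_i$. For large $n$ the $a_i$ increase strictly, and after $O(\log^*n)$ rungs we have a named set $A'$ of size $\lfloor L^{2/3}\rfloor$. The failure probabilities add up to at most $\sum_i0.97^{a_i}=o(1)$.

{\em The top.} Use Lemma 2 twice to mark sets $S,S'$ of size $\lfloor L^{2/3}\rfloor$. Delete $S'$ from $R$ and explore from $S$. Let $A''$ consist of the points of $\bigcup_{s\in S}X_s$ with a neighbor in $S'$. Mark it, and delete $B\setminus A''$. The size of $A''$ is binomial with mean between $(1/3-o(1))L^{4/3}$ and $2L^{4/3}$. So very likely it lies between $L^{4/3}/4$ and $3L^{4/3}$.

One more rung names $A''$ from $A'$. A last rung names the whole remaining reservoir from $A''$, as $n\le1.1^{|A''|}$. At most $n^{\beta+o(1)}$ vertices are still nameless, and Lemma 4 names them. \hfill$\Box$

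\section{The Rational World}
For an integer $v\ge1$ define $f(v)\in[0,\alpha)$ by
\[ f(v)\equiv-v\gamma\pmod\alpha . \]
Say that $v$ is {\em realized} if a set of price $f(v)L$ is marked. Suppose $\gamma>0$. Lemma 3 with the empty sum realizes $1$. If a fixed $v$ with $f(v)>0$ is realized, then Lemma 3 with $a_0=1$ and no other terms realizes $v+1$.

Now we prove Theorem 2. Let $\alpha$ be rational. If $\gamma=0$, the whole vertex set has price $0$. If $\gamma>0$, let $q$ be least with $f(q)=0$ and realize $1,\ldots,q$ in turn. Either way we have a critical set after $O(1)$ moves, so $D=O(\log^*n)$.

The lower bound is the usual count of types, as in [3]. Let $N_j$ be the number of types of $(k-j)$-tuples with respect to formulas of depth $j$. Then $N_0\le3^{k^2}$ and $N_{j+1}\le2^{N_j}$. For $k\le\frac12\log^*n$ and large $n$ this gives $N_k\le n$. A graph of logical depth at most $k$ is alone in its type, so there are at most $n$ such graphs up to isomorphism. Almost surely $G$ has at least $m=n^{2-\alpha}/4$ edges. Any one isomorphism class with that many edges has probability at most $n!\,p^m\le e^{-n}$. So almost surely $D>k$. \hfill$\Box$

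\section{The Irrational World}
Let $\alpha$ be irrational. Then $\tau=\gamma/\alpha=\ell/\alpha-(\ell+1)$ is irrational, and the numbers $f(v)$ are nonzero and dense in $[0,\alpha)$. As in \S3, any fixed initial segment of the integers can be realized in $O(1)$ moves.

\subsection{A Typical Exponent}
Here we prove the upper bound in Theorem 1. As $\alpha$ is non-Liouville, so is $\tau$; let $\mu$ be its exponent and put $\kappa=1/(2\mu)$. We claim that for all large integers $M$:
\begin{quote}
$(*)$\quad among any $M$ consecutive positive integers there is a $v$ with $f(v)$ in any prescribed subinterval of $[0,\alpha)$ of length $M^{-\kappa}$.
\end{quote}
By Dirichlet's theorem there are coprime $r$ and $q\le M$ with $|q\tau-r|<1/M$. For large $M$ we have $q\ge2$, and hence $q>M^{1/\mu}$. As $v$ runs over $q$ consecutive integers, the points $v\tau$ modulo $1$ lie within $1/M\le1/q$ of $q$ equally spaced points, one near each. So they meet every arc of length $3/q$. This gives $(*)$.

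Put $\lambda=\kappa/5$. Let $M_1$ be a large constant and $M_{j+1}=\lceil M_j^{1+\lambda}\rceil$. By $(*)$ choose integers $v_j$ with
\[ M_j<v_j\le2M_j,\qquad M_j^{-2\lambda}\le f(v_j)\le2M_j^{-2\lambda}. \]
These are the rungs of our ladder. Take $M_1$ so large that the $v_j$ increase, that $2M_1^{-2\lambda}<\alpha/2$, and that $8\sum_jM_j^{-\lambda}\le\gamma/2$.

Put $M=\lceil L^{1/\kappa}\rceil$. By $(*)$ there is a $v^*\le M$ with $f(v^*)\le1/L$. To realize $v^*$ is to mark a critical set. Let $J$ be least with $M_{J+1}\ge M$. Since $\log M_j$ grows geometrically,
\[ J=O(\log\log M)=O(\log\log\log n). \]

Begin by realizing $1,\ldots,2M_1$; these include $v_1$. Suppose now that $v_1,\ldots,v_j$ are realized, where $j\le J$. We claim that any given $v\le2M_{j+1}$ can be realized in two more moves. Dividing successively by $v_j,\ldots,v_1$, write
\[ v-1=u+\sum_{i=1}^ja_iv_i,\qquad 0\le u<v_1,\qquad 0\le a_i\le2M_{i+1}/M_i\le4M_i^\lambda . \]
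We apply Lemma 3 with $a_i$ copies of the set realizing $v_i$. If $u\ge1$ we take for $Y_0$ the set realizing $u$, with $a_0=1$; otherwise $a_0=0$.

Let us check the hypotheses. For $i\le J$ we have $M_i<M$, so $M_i^\lambda\le2L^{1/5}$. Hence
\[ L^{3/5}/4\le f(v_i)L\le\alpha L/2,\qquad \sum a_i\le8JL^{1/5}\le L^{2/3}. \]
Also
\[ \sum a_if(v_i)\le8\sum M_i^{-\lambda}\le\gamma/2 . \]
Finally $f(u)$ is one of finitely many constants in $(0,\alpha)$. So the lemma applies. The new price is congruent modulo $\alpha L$ to
\[ -\Bigl(u+\sum a_iv_i+1\Bigr)\gamma L=-v\gamma L, \]
and therefore equals $f(v)L$. This proves the claim.

We realize $v_2,\ldots,v_J$ and then $v^*$, in $O(J)$ moves altogether. Proposition 5 gives $D=O(\log\log\log n)$. \hfill$\Box$

\subsection{An Arbitrary Exponent}
Here we prove Theorem 3. By Theorem 2 we may take $\alpha$ irrational. We no longer know how quickly the $f(v)$ become dense. Instead we introduce a discrepancy of $\log2$ and magnify it until it steers the price.

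Fix an integer $b\ge2$ and put $\rho=\min(\alpha,\gamma)/(20b)$. Choose $U$ so that $f(1),\ldots,f(U)$ meet every arc of length $\rho$ modulo $\alpha$. Realize $1,\ldots,U$. Let $x_0$ be one of these values lying in $[2\rho,3\rho]$, and mark four further disjoint sets of price $x_0L$. Call two of them $P$ and $Z_0$. The union $P'$ of the other two has price $x_0L-\log2$. The number of moves so far depends on $b$ but not on $n$.

Put $k=\lceil\log L/\log b\rceil$. For $0\le t<k$ choose $u_t\le U$ and $x_{t+1}\in[2\rho,3\rho]$ with
\[ x_{t+1}\equiv bx_t+bx_0+f(u_t)-\gamma\pmod\alpha . \]
Then choose $u^*\le U$ and $x^*\in[0,\rho]$ with $x^*\equiv x_k+f(u^*)-\gamma\pmod\alpha$.

Let $m=\lfloor x^*L/\log2\rfloor$, so that $m<b^k$. Put $m_t=\lfloor m/b^{k-t}\rfloor$. Then $m_0=0$, $m_k=m$, and $m_{t+1}=bm_t+g_t$ with $0\le g_t<b$. We shall mark sets $Z_t$ of price
\[ x_tL-m_t\log2\in[\rho L,3\rho L]. \]
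Given $Z_t$, apply Lemma 3 with $b$ copies of $Z_t$, $b-g_t$ copies of $P$ and $g_t$ copies of $P'$. For $Y_0$ take the set realizing $u_t$, with $a_0=1$. The first three kinds have total price at most $6b\rho L\le\gamma L/2$, so the lemma applies. It gives a set of price $x_{t+1}L-(bm_t+g_t)\log2$, as required.

Finally add one copy of $Z_k$ to the set realizing $u^*$. The result has price $x^*L-m\log2\in[0,\log2)$ and is critical. The expense of a move does not depend on $b$. So by Proposition 5, almost surely
\[ D\le C'\Bigl(\frac{\log\log n}{\log b}+\log^*n\Bigr)+C_b , \]
where $C'$ depends only on $\alpha$. Taking $b$ large proves Theorem 3. \hfill$\Box$

\section{The World of a Shallow Observer}
We turn to the lower bounds, with $\alpha$ irrational. Letting $v$ and $e$ range over the integers with $1\le v\le t$ and $e\ge0$, define
\[ \nu(t)=\min|e\alpha-v|,\qquad \theta(t)=\min\{e\alpha-v:\ e\alpha>v\}. \]
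Then $0<\nu(t)\le\theta(t)\le\alpha$. Put $t_0=1$ and $t_{j+1}=\lceil3t_j/\theta(t_j)\rceil$.

\medskip\noindent{\bf Proposition 6.} Let $k=k(n)$ and $T=2t_k$. Suppose $T\le L^{1/10}$ and $\nu(T)\ge L^{-1/2}$. Then almost surely $D\ge K>k$.

\medskip For vertex sets $A\subset B$ in a graph put
\[ \delta(B/A)=|B\setminus A|-\alpha(e(B)-e(A)), \]
where $e(\cdot)$ counts induced edges. Note that $\delta(C/A)=\delta(C/B)+\delta(B/A)$. Call $A$ {\em $t$-closed} if $\delta(B/A)\ge0$ whenever $|B\setminus A|\le t$.

A {\em pattern} is a graph $H$ on at most $T$ vertices with a proper subset $A$ of its vertices as roots. It is {\em safe} if $\delta(C/A)\ge0$ for all $C$ between $A$ and $H$. Given a placement of the roots in $G$, a {\em copy} is an extension to an injection of $H$ that takes each edge not inside $A$ to an edge. The following is proved in \S6.

\medskip\noindent{\bf Lemma 7.} Under the hypotheses of Proposition 6, almost surely the empty set is $T$-closed in $G$, and every safe pattern has between $\frac14n^{\delta(H/A)}$ and $e^{L^{1/5}}n^{\delta(H/A)}$ copies over every placement of its roots.

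\medskip\noindent{\em Proof of Proposition 6.} Let $G,G'$ be independent samples that satisfy Lemma 7. Almost surely they are not isomorphic, by the estimate at the end of \S3, so $D\ge K$. By Ehrenfeucht's theorem it suffices to show that Duplicator wins the game of $k$ rounds on $G,G'$.

With $j$ rounds left she keeps an isomorphism between $t_j$-closed sets $A\subset G$ and $A'\subset G'$ which extends the moves played. These sets have at most $t_{j+1}+\cdots+t_k$ points. She starts with the empty sets. Since $t_{j+1}\ge3t_j$, all sets below have at most $T$ points.

Let $j+1$ rounds be left, and put $t=t_j$, $\theta=\theta(t)$ and $u=t_{j+1}\ge3t/\theta$. Say Spoiler plays $x$ in $G$. If $x\in A$ she answers by the isomorphism. Otherwise start with $B=A\cup\{x\}$. As long as $B$ is not $t$-closed, add to it at most $t$ vertices which witness this. After $s$ additions,
\[ |B\setminus A|\le1+st,\qquad \delta(B/A)\le1-s\theta . \]
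The value $s=\lfloor1/\theta\rfloor+1$ would contradict the $u$-closedness of $A$. So we stop at a $t$-closed $B$ with $|B\setminus A|\le2t/\theta\le u-t$.

The pattern $G[B]$ with roots $A$ is safe. With $\delta=\delta(B/A)$, it has at least $n^\delta/4$ copies over $A'$. Call a copy, with vertex set $B'$, {\em bad} if it has an extra edge not inside $A'$ or if $B'$ is not $t$-closed. In either case there is a $C\supset B'$ with $|C\setminus B'|\le t$ and $\delta(C/A')\le\delta-\nu(T)$. The pattern $G'[C]$ with roots $A'$ is safe, because $A'$ is $u$-closed. There are at most $T2^{T^2}$ possibilities for this labelled pattern. So the number of bad copies is at most
\[ T2^{T^2}e^{L^{1/5}}n^{\delta-\nu(T)}\le e^{3L^{1/5}-\sqrt L}\,n^\delta<n^\delta/4 . \]
Duplicator extends her isomorphism by a copy that is not bad, and answers with the image of $x$. \hfill$\Box$

\medskip If $\alpha$ is non-Liouville then $\theta(t)\ge\nu(t)\ge c\,t^{-\mu}$ for constants $c>0$ and $\mu$. Hence $\log t_k=O((\mu+1)^k)$. With $k$ a sufficiently small multiple of $\log\log\log n$ we get $T=L^{o(1)}$, and Proposition 6 applies. This completes the proof of Theorem 1.

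\medskip\noindent{\em Proof of Theorem 4.} We let $\alpha$ lie just below a rational. For $a/b\in(0,1)$ put
\[ k=\Bigl\lfloor\frac{\log(L^{1/10}/2)}{\log6b}\Bigr\rfloor . \]
Call $n$ {\em suitable} for $a/b$ if $L\ge(8b^2)^5$ and $k\ge(\log L)/h(n)$. All large $n$ are suitable. Suppose that $n$ is suitable and that $\epsilon=a/b-\alpha$ satisfies
\[ L^{-1/2}<\epsilon<L^{-1/3}. \]
Then $\alpha>1/(2b)$. Let $1\le v\le L^{1/10}$ and $|e\alpha-v|<1$. Then $e\le4bL^{1/10}$, so $e\epsilon\le1/(2b)$. If $ea/b\ne v$, it follows that $|e\alpha-v|\ge1/(2b)$. If $ea/b=v$, then $e\alpha-v=-e\epsilon\le-\epsilon$. Thus for $t\le L^{1/10}$,
\[ \theta(t)\ge1/(2b),\qquad \nu(t)\ge L^{-1/2}. \]
By induction $t_j\le(6b)^j$ for $j\le k$, and the hypotheses of Proposition 6 hold at this $n$.

For each $i$, the $\alpha$ that satisfy our supposition for some $a/b$ and some suitable $n\ge i$ form a dense open subset of $(0,1)$. By Baire's theorem some irrational $\alpha$ lies in all these sets. \hfill$\Box$

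\section{An Exposure Calculation}
\subsection{Spheres}
We prove Lemma 1. Let $\Sigma_j$ be the set of vertices at distance exactly $j$ from $S$. Define $\Gamma_j(s)$ like $\Gamma(s)$, with $j$ in place of $\ell$. We show by induction on $j\le\ell$ that very likely
\[ |\Sigma_j|\le|S|(2d)^j,\qquad |\Gamma_j(s)|=(1+O(\xi))d^j . \]
This is clear for $j=0$. Let $j<\ell$, so that $p|\Sigma_j|\le n^{\beta-1+o(1)}$. There are $(1-O(\xi))n$ vertices of $R$ not yet reached. Such a vertex joins $\Gamma_{j+1}(s)$ exactly when it has a neighbor in $\Gamma_j(s)$ and none in $\Sigma_j\setminus\Gamma_j(s)$. These events are independent for different vertices, and have probability
\[ \bigl(1-(1-p)^{|\Gamma_j(s)|}\bigr)(1-p)^{|\Sigma_j|-|\Gamma_j(s)|}=(1+O(\xi))\,pd^j . \]
The vertex joins $\Sigma_{j+1}$ with probability at most $p|\Sigma_j|$. Since $d$ is a positive power of $n$, Chernoff's bounds complete the induction. This gives (a).

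The law of $G[R]$ is invariant under the permutations of $R$ that fix $S$ pointwise, and the marked sets were determined beforehand. So, given its size, each of $B\setminus S$ and $\Gamma(s)$ is a uniformly random subset of $R\setminus S$.

Since $E|B|\le|S|(1+d+\cdots+d^\ell)$, the expected size of $Y\cap(B\setminus S)$ is at most $|Y|n^{\beta-1+o(1)}$. Markov's inequality gives (b). In particular, deleting $B$ changes the error of a priced set by only $O(\xi)$.

For (c), given $|\Gamma(s)|$ as in (a), the size of $\Gamma(s)\cap Y$ is hypergeometric with mean
\[ n^\beta\cdot n^{-\gamma}e^{-c+O(\zeta)}=p^{-1}e^{-c+O(\zeta)}\ge\tfrac12e^{\sqrt L}. \]
Its variance is at most its mean. By Chebyshev's inequality it is very likely within a factor $1\pm\xi$ of the mean. \hfill$\Box$

\subsection{The Expected Number of Counters}
We prove Lemma 2. Take two new parameters $s,s'$ and explore from them. Put $X_j=\Gamma(s')\cap Y_j$. These sets are disjoint, and $e^{-c_j}/2\le p|X_j|\le2$ by Lemma 1(c). In particular $|X_j|\ge a_j$.

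Examine the pairs between $\Gamma(s)$ and $\Gamma(s')$. Call $w\in\Gamma(s)$ a {\em selector} if it has exactly $a_j$ neighbors in $X_j$ for every $j$. The vertices of $\Gamma(s)$ are selectors independently, each with probability
\begin{align*}
\prod_j\binom{|X_j|}{a_j}p^{a_j}(1-p)^{|X_j|-a_j}
&\ge\prod_j\Bigl(\frac{e^{-c_j}}{2a_j}\Bigr)^{a_j}e^{-4}\\
&\ge n^{-\beta/2}\exp\bigl(-O(L^{2/3}\log L)\bigr).
\end{align*}
The number of selectors is therefore binomial with mean at least $n^{\beta/2-o(1)}$, and very likely there is one.

Take the first selector $w$ as a third parameter. Mark the set $S_j$ of its neighbors in $X_j$, for each $j$, and delete all of $B$ except the $S_j$. No pair inside $\Gamma(s')$, and no pair between $\Gamma(s')$ and $R\setminus B$, has been examined. So what remains is a reservoir. The earlier small sets miss $B$ by Lemma 1(b). The same three parameters define all the $S_j$, so this is one move however large $J$ is. \hfill$\Box$

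\subsection{Adding Prices}
We prove Lemma 3. Let $\sigma=\sum_{j\ge0}a_jc_j$ and write $c=\sigma-\gamma L+i\alpha L$ with $i$ an integer. Since $0\le\sigma<(\alpha+\gamma)L$ and $0\le c<\alpha L$, we have $0\le i<\beta/\alpha$. Thus $i$ is bounded in terms of $\alpha$.

For the $j\ge1$ with $a_j>0$, use Lemma 2 to mark sets $S_j$ of size $a_j$. If $a_0=1$, let $S_0$ consist of one new parameter. All other $S_j$ are empty. Take further parameters $z_1,\ldots,z_i$ and delete them from $R$ without examining any pairs. Explore from $S=\bigcup S_j$; if $S$ is empty, put $B=\emptyset$. For $s\in S_j$ put $X_s=\Gamma(s)\cap Y_j$.

Let $Y$ be the set of vertices of $R\setminus B$ that lie in no earlier priced set, are adjacent to $z_1,\ldots,z_i$, and satisfy
\[ \bigwedge_j\ \forall s\in S_j\ \exists x\ \bigl(x\in\Gamma(s)\wedge x\in Y_j\wedge x\sim y\bigr). \]
Examine the pairs needed to find $Y$, mark it, and delete $B$. Each of these pairs has an end in $B$ or among the $z$'s, so what remains is a reservoir. The formula for $Y$ has $O(1)$ further depth.

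The earlier priced sets have $O(n^{1-\gamma}\log L)$ points in all, so there are $(1-O(\xi))n$ candidates for membership in $Y$. The $X_s$ are disjoint, and the pairs joining them or the $z$'s to the candidates were unexamined. Hence the candidates join $Y$ independently, each with probability
\[ p^i\prod_{s\in S}\bigl(1-(1-p)^{|X_s|}\bigr). \]
Let $\zeta\ge\xi$ bound the earlier errors. For $s\in S_j$, Lemma 1(c) gives $p|X_s|=e^{-c_j+O(\zeta)}$. This is $O(\xi)$ because $c_j\ge\sqrt L$, so the corresponding factor is also $e^{-c_j+O(\zeta)}$. There are $O(L^{2/3})$ factors. So $|Y|$ is binomial with mean
\[ n\exp\bigl(-\sigma-i\alpha L+O(L^{2/3}\zeta)\bigr)=n^{1-\gamma}\exp\bigl(-c+O(L^{2/3}\zeta)\bigr). \]
The mean is at least $n^{1-\beta}/2$. By Chernoff's bounds, very likely $Y$ has price $c$ with error at most $L\zeta$. \hfill$\Box$

\subsection{The Last Few Vertices}
We prove Lemma 4. By Chernoff's bounds, almost surely every degree is at least $5d/6$ and every two vertices have fewer than $d/3$ common neighbors. Put $\epsilon=(1-\beta)/2$ and $g=dn^{-\epsilon/2}$, so that $g\ge n^{\epsilon}$. A given set of $q\le n^{1-\epsilon}$ vertices spans at least $qg$ edges with probability at most
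\[ \Bigl(\frac{eqp}{2g}\Bigr)^{qg}\le(2n^{-\epsilon/2})^{qg}. \]
Summing over $q\ge1$ and the at most $n^q$ sets of size $q$, almost surely no such set does.

Suppose that $q\le n^{1-\epsilon}$ vertices are nameless. A vertex with at least $d/3$ named neighbors is the only vertex adjacent to all of them. This names it with one more quantifier. Every other nameless vertex has at least $d/2$ nameless neighbors, so there are at most $4qg/d=4qn^{-\epsilon/2}$ of those. After $O(1/\epsilon)$ repetitions none is left. \hfill$\Box$

\subsection{Copies of a Safe Pattern}
We prove Lemma 7. Write $\nu=\nu(T)$, so that $n^\nu\ge e^{\sqrt L}$. A graph on at most $T$ vertices with negative $\delta$ over the empty set has at most $n^{-\nu}$ expected copies. There are at most $T2^{T^2}$ such graphs. This proves the first assertion.

There are $\exp(O(L^{1.1}))$ choices of a safe pattern $(H,A)$ and a placement of its roots. Fix one, write $\delta=\delta(H/A)$, and let $N$ be the number of copies. By safety, $\delta(H/C)\le\delta$ for all $C$ between $A$ and $H$. Moreover $\delta(H/C)\le\delta-\nu$ if $C\ne A$.

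For the upper bound take $m=\lceil L^2\rceil$ and expand $E[N^m]$ one copy at a time. Let $C$ be the part of the next copy that falls on the roots or on earlier copies. There are at most $2^T(mT)^T$ ways to choose and place $C$. Every edge not inside $C$ is new, so the rest of the copy contributes at most $n^{\delta(H/C)}\le n^\delta$. Thus
\[ E[N^m]\le\bigl((2mT)^Tn^\delta\bigr)^m . \]
By Markov's inequality, $N\le e(2mT)^Tn^\delta\le e^{L^{1/5}}n^\delta$ except with probability $e^{-m}$.

For the lower bound we use Janson's inequality [2, Theorem 2.14]:
\[ \Pr\bigl[N\le E[N]/2\bigr]\le\exp\bigl(-E[N]^2/8\Delta\bigr). \]
Here $\Delta$ is the sum, over ordered pairs of potential copies that share a required edge, of the probability that both are present. The two copies may be equal. (If no edges are required, $N$ is constant.) We have $E[N]\ge n^\delta/2$. In such a pair the second copy meets the first in some $C\ne A$, so
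\[ \Delta\le E[N]\,(2T)^Tn^{\delta-\nu}. \]
Hence $N\ge n^\delta/4$ except with probability at most $\exp(-e^{\sqrt L/2})$. Both failure probabilities are small enough to be summed over all choices. \hfill$\Box$

\vspace{1cm}
\noindent{\bf References.}
\\1. T. Hershko and M. Zhukovskii, First order distinguishability of sparse random graphs, Proceedings of the 39th ACM/IEEE Symposium on Logic in Computer Science (2024).
\\2. S. Janson, T. \L uczak and A. Ruci\'nski, Random Graphs, Wiley (2000).
\\3. J. H. Kim, O. Pikhurko, J. Spencer and O. Verbitsky, How complex are random graphs in first order logic?, Random Structures and Algorithms 26 (2005), 119--145.
\\4. O. Pikhurko and O. Verbitsky, Logical complexity of graphs: a survey, Contemporary Mathematics 558 (2011), 129--179.
\\5. S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, J. Amer. Math. Soc. 1 (1988), 97--115.
\\6. S. Shelah and J. Spencer, Can you feel the double jump?, Random Structures and Algorithms 5 (1994), 191--204.
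\\7. J. Spencer, The Strange Logic of Random Graphs, Springer (2001).
\\8. J. Spencer and G. Tardos, Ups and downs of first order sentences on random graphs, Combinatorica 20 (2000), 263--280.

\end{document}
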